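\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\cc{\mathbb{C}}
\DeclareMathOperator{\conv}{conv}

\title{A polynomial lower bound for blocking simplices spanned by lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a set $P$ of $n$ points in general position in $\rr^d$, let $b_d(P)$ be the least number of points that pierce the relative interiors of all its $(d-1)$-simplices. We prove that
\[
 b_d(P)\ge n^{51/50}
\]
whenever $d\ge3$, $n$ is large, and $P$ lies in an integer grid of polynomial size. The previous lower bound for such sets was linear. No bound of this kind holds in the plane, where Pach's construction gives subsets of a polynomial grid with $n^{1+o(1)}$ blockers.

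The main step is an inverse theorem. If $P$ is such a set in $\rr^3$ and $n^{1+\varepsilon}$ other points meet a positive fraction of the planes it spans, then $n^{1-O(\varepsilon)}$ points of $P$ lie on a curve of degree $n^{O(\varepsilon)}$.
\end{abstract}

\maketitle

\section{Introduction}

A finite set $P\subset\rr^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. A set $Q\subset\rr^d\setminus P$ \emph{blocks} $P$ if it meets the relative interior of every $(d-1)$-simplex with vertices in $P$, and its elements are called \emph{blockers}. We write $b_d(P)$ for the least size of such a set, and $b_d(n)$ for the minimum of $b_d(P)$ over all $n$-point sets in general position.

The Blocking Conjecture \cite{PW} asserts that $b_2(n)/n\to\infty$. Linear lower bounds were given by Matou\v{s}ek \cite{Mat}, by Dumitrescu, Pach, and T\'oth \cite{DPT}, and by Sober\'on \cite{Sob}, who reached $(41/13-o(1))n$. A planar lower bound can never be polynomially larger than these, because Pach \cite{Pach} showed that $b_2(n)\le n\exp(O(\sqrt{\log n}))$.

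Sober\'on also introduced $b_d(n)$ for $d\ge3$. He proved
\[
 b_d(n)\ge\binom{d+1}{2}n+\Omega_d(\log n),
\]
and showed that $n$ equally spaced points on the moment curve in $\rr^{2r-1}$ need exactly $(n-2r+2)\binom{n-r}{r-1}$ blockers. He expects the linear bound to be far from the truth. The basic question is whether higher dimensions behave like the plane, where $n^{1+o(1)}$ blockers can suffice, or whether a larger power of $n$ is always needed.

We answer this question for lattice point sets of polynomial size. The \emph{height} of a point $x\in\qq^d$ is the largest absolute value of an entry of a primitive integer vector proportional to $(1,x)$. For example, the points of $\{1,\dots,N\}^d$ have height at most $N$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $C>0$, and let $n$ be sufficiently large in terms of $d$ and $C$. If $P\subset\qq^d$ is a set of $n$ points in general position, each of height at most $n^C$, then
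\[
 b_d(P)\ge n^{51/50}.
\]
\end{theorem}

The exponent depends on neither $d$ nor $C$, and the blockers may be arbitrary real points. Both constructions mentioned above have polynomial height: the equally spaced points lie in $\{1,\dots,n^d\}^d$, and Pach's sets can be placed in $\{1,\dots,n^4\}^2$ (see \cref{sec:plane}). Therefore, among sets of polynomial height, the optimal exponent equals $1$ in the plane and is larger than $1$ in every higher dimension. In $\rr^3$ it lies between $51/50$ and $2$.

Our proof needs the height bound. We obtain no new bound for arbitrary real coordinates, and hence none for $b_d(n)$ itself.

The lower bounds cited above come from triangulations and crossing patterns. Ours comes from the following structure theorem, which makes no use of convexity.

\begin{theorem}\label{thm:inverse}
Let $C,\eta>0$ and $0<3\varepsilon<\delta\le1/13$, and let $n$ be sufficiently large in terms of these numbers. Let $P\subset\qq^3$ be a set of $n$ points in general position, each of height at most $n^C$, and let $Q\subset\rr^3\setminus P$ satisfy $|Q|\le n^{1+\varepsilon}$. If at least $\eta n^3$ of the planes spanned by $P$ meet $Q$, then some algebraic curve of degree at most $16n^{\delta}$ contains at least $\frac13n^{1-6\delta}$ points of $P$.
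\end{theorem}

Curves do occur. The plane through the points with parameters $i,j,k$ on the moment curve contains the direction $(0,1,i+j+k)$. After a projective transformation, fewer than $3n$ points therefore meet all the planes spanned by $n$ equally spaced points. Convexity enters only at the last step of the proof of \cref{thm:main}, to show that points on a curve have many disjoint triangles.

Elekes and Szab\'o \cite{ES} studied sets with many collinear triples, and Raz, Sharir, and de Zeeuw \cite{RSZ} studied sets with many coplanar quadruples. Their theorems assume that the points lie on curves of bounded degree. In \cref{thm:inverse} the curve is the conclusion.

Our method also describes what happens in the plane. Pach blocks every segment at its midpoint. The next result says that, away from curves, any economical blocking of a lattice set uses one fixed ratio very often. It is in the spirit of the Freiman-type conjecture for blockers posed by P\'or and Wood \cite{PW}.

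\begin{theorem}\label{thm:plane}
Let $C>0$ and $0<3\varepsilon<\delta\le1/13$. Let $P\subset\zz^2$ be a set of $n$ points in general position, each of height at most $n^C$, that is blocked by a set $Q$ with $|Q|\le n^{1+\varepsilon}$. For large $n$, one of the following holds.
\begin{itemize}
\item A curve of degree at most $4n^{\delta/2}$ contains more than $n^{1-3\delta}$ points of $P$.
\item There is a rational $t\in(0,1)$ such that $ta+(1-t)b\in Q$ for at least $n^{2-4\delta-o(1)}$ pairs $a,b\in P$.
\end{itemize}
\end{theorem}

All three theorems rest on a lemma about greatest common divisors. Its basic device is to pass a polynomial with small coefficients through a random sample, and to note that its values at other points have many prime factors. We take this device from Walsh's work on the inverse sieve problem \cite{Walsh1,Walsh2}, which builds on Helfgott and Venkatesh \cite{HV} and on the determinant method \cite{BP,HB}. Walsh assumes that the set occupies few residue classes modulo each prime. We have no such hypothesis, and we need a power saving, which we get by repeating the argument inside residue classes of composite moduli. The idea of attacking an incidence problem through the arithmetic of its coordinates was also suggested by recent work on distance problems \cite{CMPSY,OAI}.

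We prove the lemma and \cref{thm:plane} in \cref{sec:gcd}. \Cref{thm:inverse} is proved in \cref{sec:space} and \cref{thm:main} in \cref{sec:curves}.

\section{Greatest common divisors in the projective plane}\label{sec:gcd}

We represent a rational point of projective space by a primitive integer vector, whose largest entry in absolute value is its height. A point $x\in\qq^d$ corresponds to the vector proportional to $(1,x)$ with positive first entry. Logarithms are natural. Each $o(1)$ term tends to zero as $n\to\infty$, at a rate that depends only on the fixed parameters.

For integer vectors $u_1,\dots,u_j$, let
\[
 [u_1,\dots,u_j]
\]
be the greatest common divisor of the coordinates of $u_1\wedge\dots\wedge u_j$. It is zero exactly when the vectors are dependent, and it is invariant under unimodular changes of coordinates.

Suppose that $u$ and $v$ are primitive. Taking $u$ as a basis vector, we see that $m\mid[u,v]$ if and only if $v\equiv tu\pmod m$ for some integer $t$, which is then coprime to $m$. This is an equivalence relation on primitive vectors, and we call its classes the \emph{classes modulo $m$}. It follows that, for a homogeneous integer polynomial $F$,
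\begin{equation}\label{eq:divides}
 F(v)=0\ \text{ and }\ m\mid[u,v]\quad\Longrightarrow\quad m\mid F(u).
\end{equation}

We also use the divisor bound: a positive integer of size $n^{O(1)}$ has $n^{o(1)}$ divisors.

\subsection{Few divisors or a curve}

We first record the auxiliary polynomial.

\begin{lemma}\label{lem:siegel}
Let $H\ge3$, and let $v_1,\dots,v_s\in\zz^3$ have entries of absolute value at most $H$. There is a nonzero integer form $F$ of degree $\lceil2\sqrt s\,\rceil$ that vanishes at $v_1,\dots,v_s$ and satisfies $|F(u)|\le H^{12\sqrt s}$ for every $u\in[-H,H]^3$.
\end{lemma}

\begin{proof}
Siegel's lemma \cite[Lemma D.4.1]{HS} states that $s$ homogeneous linear equations in $M>s$ unknowns, with integer coefficients bounded by $T\ge1$, have a nonzero integer solution with entries bounded by $(MT)^{s/(M-s)}$.

Put $k=\lceil2\sqrt s\,\rceil\le3\sqrt s$. The number $M$ of monomials of degree $k$ satisfies $2s<M\le3^k$. We obtain $F$ with coefficients bounded by $MH^k$, so $|F(u)|\le M^2H^{2k}\le H^{4k}$.
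\end{proof}

The next lemma is the arithmetic core of the paper. For points $a=(1,i,i^2)$ and $b=(1,j,j^2)$ on a parabola, $[a,b]=|i-j|$ takes many values. The lemma says that, up to a small proportion of pairs, only curves produce this behavior.

\begin{lemma}\label{lem:gcd}
Fix $C\ge1$ and $0<\delta<1/3$, and let $n$ be large. Let $A$ and $B$ be sets of rational points of the projective plane of height at most $n^C$, with $|A|\le n$ and $|B|\ge n/2$. Suppose that no nonzero integer form of degree at most $4n^{\delta/2}$ vanishes at more than $n^{1-3\delta}$ points of $A$.

Then there is a set $N\subset\{1,\dots,2n^{2C}\}$ with $|N|\le n^{2\delta+o(1)}$ such that $[a,b]\in N$ for all but $n^{1-\delta/3+o(1)}|B|$ pairs $(a,b)\in A\times B$.
\end{lemma}

\begin{proof}
Put $H=n^C$, $L=\log H$, and $\theta=n^{-\delta}$. A nonzero value of $[u,v]$ with $u,v\in A\cup B$ is at most $2H^2$.

\smallskip\noindent\emph{The set $N$.}
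Call a class modulo $m$ \emph{heavy} if it contains at least $\theta|B|$ points of $B$. Classes with different moduli are regarded as different. Since $\theta|B|\ge2$, a heavy class contains at least $\theta^2|B|^2/2$ ordered pairs of distinct points of $B$. Such a pair $(b,b')$ lies in one class for each divisor of $[b,b']$. By the divisor bound, there are at most $n^{2\delta+o(1)}$ heavy classes, and their moduli are at most $2H^2$. Let $N$ be the set of these moduli.

\smallskip\noindent\emph{Exceptional points.}
Let $X$ be a heavy class and let $s\le2/\theta$ be a power of two. Choose $b_1,\dots,b_s$ independently and uniformly from $B\cap X$. Let $F_{X,s}$ be a form given by \cref{lem:siegel} for these points, selected by some fixed rule. Its degree is at most $4n^{\delta/2}$, so it vanishes at no more than $n^{1-3\delta}$ points of $A$.

Call $a\in A$ \emph{exceptional} if
\[
 \Pr\bigl(F_{X,s}(a)=0\bigr)>\tfrac14\theta^{1/2}
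\]
for some $X$ and $s$. Each choice of $X$ and $s$ accounts for at most $4\theta^{-1/2}n^{1-3\delta}$ such points. Hence at most $n^{1-\delta/2+o(1)}$ points are exceptional, and we may ignore the pairs that contain them.

Fix a point $a\in A$ that is not exceptional. It suffices to show that $[a,b]\notin N$ for at most $n^{-\delta/3+o(1)}|B|$ points $b\in B\setminus\{a\}$. Define
\[
 B_m=\{b\in B: m\mid[a,b]\},\qquad
 \beta(m)=\frac{|B_m|}{|B|},\qquad
 D=\{m:\beta(m)\ge\theta\}.
\]
The set $D$ contains $1$, is closed under taking divisors, and is contained in $N$. For $m\in D$ and a prime power $r$ coprime to $m$, let
\[
 \rho_m(r)=\frac{\beta(mr)}{\beta(m)}.
\]
This is the probability that $r\mid[a,b]$ for a uniformly random $b\in B_m$.

\smallskip\noindent\emph{Two estimates inside a class.}
Fix $m\in D$ and a power of two $s\le2/\theta$. Let $X$ be the class of $a$ modulo $m$, so that $B\cap X=B_m$. Let $b_1,\dots,b_s$ and $F=F_{X,s}$ be as above. In this step, all prime powers are coprime to $m$.

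We first bound the prime powers that occur often:
\begin{equation}\label{eq:frequent}
 \sum_{p^e:\ \rho_m(p^e)\ge1/s}\log p\le48L\sqrt s.
\end{equation}
A prime power in this sum divides some $[a,b_i]$ with probability at least $1-(1-1/s)^s>1/2$, and then it divides $F(a)$ by \eqref{eq:divides}. With probability at least $1/4$, it therefore divides $F(a)$ while $F(a)\ne0$. Whenever $F(a)\neq0$, we have
\[
 \sum_{p^e\mid F(a)}\log p\le\log|F(a)|\le12L\sqrt s.
\]
Taking expectations proves \eqref{eq:frequent}.

Next we bound the prime powers that occur rarely. Let $R_{m,s}$ be the set of $b\in B_m\setminus\{a\}$ such that $[a,b]$ is divisible by a prime power $r$ with $\rho_m(r)<1/s$. We claim that
\begin{equation}\label{eq:rare}
 |R_{m,s}|\le\frac{57L}{\sqrt s}\,|B_m|.
\end{equation}
Choose one such prime power $r(b)$ for each $b\in R_{m,s}$. Call an index $i$ \emph{isolated} if $b_i\in R_{m,s}$ and $r(b_i)\nmid[a,b_j]$ for all $j\ne i$. Since $(1-1/s)^{s-1}\ge1/3$, the expected number of isolated indices is at least $s|R_{m,s}|/(3|B_m|)$.

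If $i\ne j$ are isolated, then neither of $r(b_i)$ and $r(b_j)$ divides the other, so they are powers of different primes. Both divide $F(a)$. When $F(a)\ne0$, there are thus at most $\log_2|F(a)|\le18L\sqrt s$ isolated indices. The event $F(a)=0$ has probability at most $\frac14\theta^{1/2}\le s^{-1/2}$, and there are never more than $s$ isolated indices. The expectation is therefore at most $19L\sqrt s$, which proves \eqref{eq:rare}.

\smallskip\noindent\emph{Summing over the moduli.}
We now show that
\begin{equation}\label{eq:moment}
 \sum_{m\in D}\beta(m)^{2/3}\le n^{o(1)}.
\end{equation}
Put $y=\sqrt{\log n}$, and call a prime \emph{large} if it exceeds $y$. Fix $m\in D$, and consider the powers $r$ of large primes such that $r$ is coprime to $m$ and $mr\in D$. Each of them has $\rho_m(r)\ge\theta$, so $1/s\le\rho_m(r)<2/s$ for some power of two $s\le2/\theta$. By \eqref{eq:frequent},
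\[
 \sum_r\rho_m(r)^{2/3}\le
 \sum_{s=1,2,4,\dots}\Bigl(\frac2s\Bigr)^{2/3}\frac{48L\sqrt s}{\log y}=:S,
 \qquad S=O_C\Bigl(\frac{\log n}{\log\log n}\Bigr).
\]

Let $T_j$ be the sum of $\beta(m)^{2/3}$ over the $m\in D$ that have exactly $j$ distinct large prime factors. Such an $m$ can be written in exactly $j$ ways as $m'r$, where $r$ is a power of a large prime and is coprime to $m'$. In each case $m'\in D$ and $\beta(m)=\beta(m')\rho_{m'}(r)$. Hence $jT_j\le ST_{j-1}$, and so $T_j\le T_0S^j/j!$.

Moreover, $T_0$ is at most the number of positive integers up to $2H^2$ with no large prime factor. This number is at most $(1+\log_2(2H^2))^y=n^{o(1)}$. Therefore $\sum_jT_j\le T_0\exp(S)=n^{o(1)}$, which is \eqref{eq:moment}.

\smallskip\noindent\emph{Conclusion.}
For $m\in D$, let $s(m)$ be the power of two with $\beta(m)/(2\theta)<s(m)\le\beta(m)/\theta$. Suppose that $b\ne a$ and $[a,b]\notin N$, so that $[a,b]\notin D$. Factor $[a,b]$ into powers of distinct primes and multiply the factors one at a time. At some step we pass from $m\in D$ to $mr\notin D$. Then $\rho_m(r)<\theta/\beta(m)\le1/s(m)$, so $b\in R_{m,s(m)}$.

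By \eqref{eq:rare} and \eqref{eq:moment}, the proportion of such points $b$ is at most
\[
 \sum_{m\in D}\frac{57L\,\beta(m)}{\sqrt{s(m)}}
 \le81L\,\theta^{1/2}\sum_{m\in D}\beta(m)^{1/2}
 \le81L\,\theta^{1/3}\sum_{m\in D}\beta(m)^{2/3}
 \le n^{-\delta/3+o(1)}.
\]
The middle inequality uses $\beta(m)\ge\theta$.
\end{proof}

\subsection{Blocking in the plane}\label{sec:plane}

We first check that Pach's construction fits in a polynomial grid. Let $k=\lceil\sqrt{\log n}\,\rceil$, and let $M$ be the least integer with $M^{k-2}\ge kn$. Some sphere centered at the origin contains $n$ points of $\{1,\dots,M\}^k$. No three of them are collinear, and they have at most $(2M)^k=n\exp(O(\sqrt{\log n}))$ midpoints. Apply a random $2\times k$ matrix with entries in $\{1,\dots,n^3\}$. By the Schwartz--Zippel lemma, a given triple becomes collinear with probability at most $2/n^3$. Some choice thus gives a set in general position, which lies in $\{1,\dots,n^4\}^2$ for large $n$ and is blocked by its midpoints.

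\begin{proof}[Proof of \cref{thm:plane}]
Suppose that the first alternative fails. Assign to each segment one of its blockers. Blockers that lie on only one segment account for $o(n^2)$ segments. Every other blocker that is used is the intersection of two lines spanned by $P$, so it is rational and has height $n^{O(1)}$.

Let $B$ consist of these blockers and the points of $P$, and apply \cref{lem:gcd} with $A=P$. We have $[a,q]\notin N$ for at most $n^{2+\varepsilon-\delta/3+o(1)}=o(n^2)$ pairs of a point $a\in P$ and a blocker $q\in B$. Each such pair belongs to at most one segment. Hence, for all but $o(n^2)$ segments $ab$, the assigned blocker $q$ satisfies $[a,q],[b,q]\in N$.

For the homogeneous vectors, Cramer's rule gives $[a,b]\,q=[b,q]\,a+[a,q]\,b$. The first entries of $a$ and $b$ equal $1$, so the blocker is the point $ta+(1-t)b$ with
\[
 t=\frac{[b,q]}{[a,q]+[b,q]}.
\]
This ratio takes at most $|N|^2\le n^{4\delta+o(1)}$ values, and the most frequent one proves the theorem.
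\end{proof}

\section{Planes in three dimensions}\label{sec:space}

The idea behind \cref{thm:inverse} is as follows. A point $q$ in the plane of $a,b,c$ gives an integer relation $\tau q=\lambda a+\mu b+\nu c$. The data $c,q,\tau,\nu$ determine a point on the line $ab$, and general position says that this point determines the pair $\{a,b\}$. So the coefficients must take many values.

On the other hand, $\tau$ and $\nu$ are greatest common divisors that can be read in the projections of $P$ from $c$ and from $q$. By \cref{lem:gcd}, they take few values unless these projections are concentrated on plane curves. Two such projections give a curve in space.

We begin with the projections. Let $z\in\zz^4$ be primitive, and choose a basis for the lattice of integer linear forms that vanish at $z$. It defines a surjection $\pi_z\colon\zz^4\to\zz^3$ with kernel $\zz z$. This lattice contains three independent forms of the type $z_iX_j-z_jX_i$. A lattice of rank three with three independent vectors of length at most $R$ has a basis of vectors of length at most $3R$ \cite[Chapter V]{Cas}. We may thus assume that the entries of $\pi_z$ are at most a constant times the height of $z$.

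Let $u,v$ be points different from $z$. Taking $z$ as a basis vector of $\zz^4$ shows that $\pi_zu=[z,u]\,u_z$ for a primitive vector $u_z\in\zz^3$, and that
\begin{equation}\label{eq:factor}
 [z,u,v]=[z,u]\,[z,v]\,[u_z,v_z].
\end{equation}
If $z$ and $u$ have height $n^{O(1)}$, then so does $u_z$.

\begin{lemma}\label{lem:transfer}
If $x,a,z$ are rational points of projective $3$-space that are not collinear, then $[a,z]$ divides $[x,z]^2\,[a_x,z_x]$.
\end{lemma}

\begin{proof}
Fix a prime $p$, and let $i,j,k,l$ be its exponents in $[x,a]$, $[x,z]$, $[a,z]$, and $[a_x,z_x]$, respectively. Since $[a,z]$ divides $[x,a,z]$, equation \eqref{eq:factor} gives $k\le i+j+l$. Lying in the same class is a transitive relation, so $j\ge\min(i,k)$. Thus $k\le j$ or $i\le j$, and in both cases $k\le2j+l$.
\end{proof}

For the rest of this section, we keep the hypotheses of \cref{thm:inverse}. Call a rational point $z$ of projective $3$-space an \emph{apex} if there is a nonzero integer form $F$ of degree at most $4n^{\delta/2}$ such that $F(\pi_za)=0$ for more than $n^{1-3\delta}$ points $a\in P$. If $z$ is not an apex, the projection of $P$ from $z$ satisfies the condition on curves in \cref{lem:gcd}.

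\begin{lemma}\label{lem:apex}
If there are at least $2n^{3\delta}$ apexes, then the conclusion of \cref{thm:inverse} holds.
\end{lemma}

\begin{proof}
Take $J=\lceil2n^{3\delta}\rceil$ apexes $z_i$ with forms $F_i$, and put $G_i=F_i\circ\pi_{z_i}$. Choose sets $P_i\subset P$ of size $\sigma=\lceil n^{1-3\delta}\rceil$ such that $G_i$ vanishes on $P_i$. Since $J\sigma\ge2n$, the Cauchy--Schwarz inequality gives
\[
 \sum_{i\ne j}|P_i\cap P_j|\ge\frac{(J\sigma)^2}{n}-J\sigma\ge\frac{(J\sigma)^2}{2n}.
\]
We may therefore assume that $|P_1\cap P_2|\ge\frac12n^{1-6\delta}$.

Every factor of $G_i$ is invariant under translation in the direction $z_i$. A common irreducible factor of $G_1$ and $G_2$ over $\cc$ is thus a form in two linear coordinates, and so it is linear. It vanishes at no more than three points of $P$, because any four of the homogeneous vectors are independent.

Divide $G_1$ and $G_2$ by their greatest common divisor. We lose at most $12n^{\delta/2}$ points, so the two coprime quotients vanish at $\frac13n^{1-6\delta}$ or more common points of $P$. By B\'ezout's theorem, they define a curve of degree at most $16n^\delta$.
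\end{proof}

\begin{proof}[Proof of \cref{thm:inverse}]
By \cref{lem:apex}, it is enough to derive a contradiction from the assumption that there are fewer than $2n^{3\delta}$ apexes. To each plane spanned by $P$ that meets $Q$, assign one point of $Q$ on it.

\smallskip\noindent\emph{Removing degenerate planes.}
A line lies in at most $n$ planes spanned by $P$, since each of them contains a point of $P$ outside the line. If $q\in Q$ lies in more than $n$ such planes, then three of them meet only in $q$. In that case $q$ is rational and has height $n^{O(1)}$. Let $Q'$ be the set of these points, and put $Z=P\cup Q'$. Discard the planes assigned to points of $Q\setminus Q'$.

By general position, a point $q\in Q$ lies on at most one line spanned by $P$. If there is such a line, discard the planes assigned to $q$ that contain it. In total, we have discarded at most $2n|Q|=o(n^3)$ planes.

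Let $\mathcal E$ be the set of quadruples $(a,b,c,q)$ such that $a,b,c\in P$ span a remaining plane and $q$ is assigned to it. Then $|\mathcal E|\ge\eta n^3$. Any three entries of a quadruple are linearly independent and determine the fourth. Consequently, prescribing one, two, or three entries leaves at most $n^2$, $n$, or $1$ quadruples, respectively.

Delete the quadruples in which $c$ or $q$ is an apex. There are $O(n^{2+3\delta})=o(n^3)$ of them.

\smallskip\noindent\emph{Divisors of pairs.}
A line contains at most two points of the form $(1,t,t^2,t^3)$. We can thus choose such a point $x$, with $t$ a positive integer of size $n^{O(1)}$, that is not an apex and lies on no line through two points of $Z$. Projection from $x$ is injective on $Z$.

Apply \cref{lem:gcd} to the projections of $P$ and $Z$ from $x$, and call the resulting set $N_0$. For $z\in Z$, let $E_z$ be the set of all divisors of the numbers $[x,z]^2g$ with $g\in N_0$. The divisor bound gives $|E_z|\le n^{2\delta+o(1)}$. By \cref{lem:transfer},
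\begin{equation}\label{eq:pairs}
 [a,z]\in E_z
\end{equation}
for all but $n^{2+\varepsilon-\delta/3+o(1)}$ pairs $(a,z)\in P\times Z$.

Delete the quadruples for which \eqref{eq:pairs} fails for one of the pairs $(a,c)$, $(b,c)$, $(a,q)$, $(b,q)$. There are at most $n^{3+\varepsilon-\delta/3+o(1)}=o(n^3)$ of them.

\smallskip\noindent\emph{Divisors of triples.}
Let $z\in Z$ be a point that is not an apex. If $z\in P$, put $P^z=P\setminus\{z\}$. If $z\in Q'$ lies on a line spanned by $P$, obtain $P^z$ from $P$ by removing the two points on that line. Otherwise, put $P^z=P$. In each case, projection from $z$ is injective on $P^z$.

For every quadruple $(a,b,c,q)$, the points $a$ and $b$ belong to both $P^c$ and $P^q$. Indeed, if $q$ were on a line $aa'$ with $a'\in P$, then $a'$ would lie in the plane of $a,b,c$. This forces $a'\in\{b,c\}$, a case that we discarded. The same argument applies to $b$.

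Apply \cref{lem:gcd} with both sets equal to the projection of $P^z$ from $z$. We obtain a set $N_z$ of size at most $n^{2\delta+o(1)}$ such that
\begin{equation}\label{eq:triples}
 [a_z,b_z]\in N_z
\end{equation}
for all but $n^{2-\delta/3+o(1)}$ pairs $a,b\in P^z$. Delete the quadruples for which \eqref{eq:triples} fails with $z=c$ or $z=q$. Again, there are at most $n^{3+\varepsilon-\delta/3+o(1)}=o(n^3)$ of them.

\smallskip\noindent\emph{Using general position.}
At least $\eta n^3/2$ quadruples remain. Fix $c$ and $q$, and consider the remaining quadruples $(a,b,c,q)$. By \eqref{eq:factor}, \eqref{eq:pairs}, and \eqref{eq:triples}, the number $\tau=[c,a,b]$ is a product of two elements of $E_c$ and one element of $N_c$. Likewise, $\nu=[q,a,b]$ is a product of two elements of $E_q$ and one of $N_q$. The pair $(\tau,\nu)$ therefore takes at most $n^{12\delta+o(1)}$ values.

The four vectors span a space of dimension three, so their four triple wedge products are integer multiples of one primitive trivector. Cramer's rule gives, for some choice of signs,
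\begin{equation}\label{eq:relation}
 \tau q\pm\nu c=\pm[b,c,q]\,a\pm[a,c,q]\,b.
\end{equation}
Both coefficients on the right are nonzero. If two different pairs $\{a,b\}$ and $\{a',b'\}$ gave the same left side, we would get a nontrivial linear dependence among at most four points of $P$. This is impossible by general position.

Thus the left side of \eqref{eq:relation} determines $\{a,b\}$, and at most $n^{12\delta+o(1)}$ quadruples remain for each choice of $c$ and $q$. Altogether, at most $n^{2+\varepsilon+12\delta+o(1)}$ quadruples remain. Since $\varepsilon+12\delta<37/39$, this is $o(n^3)$, a contradiction.
\end{proof}

\section{From curves to blockers}\label{sec:curves}

It remains to show that points on a curve of small degree need many blockers. We cut the curve into arcs that behave like the moment curve. On one arc, we use the classical alternation argument, as Sober\'on \cite{Sob} does for the moment curve itself.

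\begin{lemma}\label{lem:curve}
There is an absolute constant $\kappa>0$ with the following property. Suppose that $t$ points in general position in $\rr^3$ lie on a complex projective curve of degree at most $\Delta$, and that $t/\Delta^2\ge1/\kappa$. Then they span at least $\kappa(t/\Delta^2)^2$ triangles with pairwise disjoint relative interiors.
\end{lemma}

\begin{proof}
If the irreducible components have degrees $\Delta_i$, then $\sum_i\Delta_i^2\le\Delta^2$. Some component therefore contains at least $t\Delta_i^2/\Delta^2$ of the points. We may assume that the curve $\Gamma$ is irreducible of degree $\Delta$, and that $t/\Delta^2$ is larger than a suitable absolute constant.

Two different irreducible curves of degree $\Delta$ share at most $\Delta^2$ points, so $\Gamma$ equals its complex conjugate. By general position, $\Gamma$ is not contained in a plane.

Let $\widetilde\Gamma$ be the normalization of $\Gamma$. Its genus $g$ and the number of singular points of $\Gamma$ are both at most $\Delta^2$. By Harnack's theorem, the real points of $\widetilde\Gamma$ form at most $g+1$ circles, and every nonsingular real point of $\Gamma$ lifts to one of these circles. The affine coordinates $x,y,z$ are meromorphic functions of degree at most $\Delta$ on $\widetilde\Gamma$. Define
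\[
 u=\frac{dy}{dx},\qquad v=\frac{dz}{dx},\qquad w=\frac{dv}{du}.
\]
None of the functions $x,y,z,u,v,w$ is constant, because $1,x,y,z$ are linearly independent.

If $f$ is a nonconstant function of degree $k$, then $df$ has at most $2k$ poles and at most $2k+2g-2$ zeros, counted with multiplicity. It follows that $u,v,w$ have degree $O(\Delta^2)$. Remove from the circles the poles of $x,y,z,u,v,w$, the zeros of $dx,du,dw$, and one more point of each circle. We remove $O(\Delta^2)$ points and are left with $O(\Delta^2)$ open arcs. One arc contains $t'=\Omega(t/\Delta^2)$ of the given points.

On this arc, $x$ is a regular parameter. With derivatives taken with respect to $x$, the function $y''$ never vanishes, and $w=z''/y''$ has nonzero derivative. We claim that a nonzero affine function $f=c_0+c_1x+c_2y+c_3z$ has at most three zeros on the arc, counted with multiplicity. If it had four, then by Rolle's theorem $f''=y''(c_2+c_3w)$ would have two. This forces $c_2=c_3=0$, and then $c_0=c_1=0$.

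Let $p_1,\dots,p_{t'}$ be the given points on the arc, in order. Consider the $\binom{t'-1}{2}$ triangles
\[
 \conv\{p_i,p_{i+1},p_j\},\qquad j\ge i+2.
\]
Suppose that the relative interiors of two of them meet. Subtracting the two convex combinations gives a nontrivial affine dependence with coefficients $\alpha_l$. The positive coefficients belong to vertices of the first triangle, and the negative ones to vertices of the second.

The nonzero coefficients change sign at least four times. Otherwise, choose three points of the arc, one in each gap where the sign changes and the others beyond $p_{t'}$. A nonzero affine function $f$ that vanishes at these points has simple zeros there and no other zeros. All the nonzero terms $\alpha_lf(p_l)$ then have the same sign, which contradicts $\sum_l\alpha_lf(p_l)=0$.

We therefore find five coefficients with alternating signs. The first, third, and fifth belong to the three vertices $p_i,p_{i+1},p_j$ of one triangle. The second must then have an index strictly between $i$ and $i+1$, which is impossible.
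\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
First let $d=3$. We prove the slightly stronger bound $b_3(P)>n^{1+\varepsilon}$ with $\varepsilon=0.0202$. Suppose that a set $Q$ with $|Q|\le n^{1+\varepsilon}$ blocks $P$. Then $Q$ meets every plane spanned by $P$.

Apply \cref{thm:inverse} with $\delta=0.061$ and $\eta=1/7$. We obtain a curve of degree at most $\Delta=16n^\delta$ with $t\ge\frac13n^{1-6\delta}$ points of $P$. By \cref{lem:curve}, the set $P$ spans
\[
 \Omega\bigl(n^{2-16\delta}\bigr)=\Omega\bigl(n^{1.024}\bigr)
\]
triangles with pairwise disjoint relative interiors. They need different blockers, which is a contradiction for large $n$.

For $d>3$, we lower the dimension by projecting from a vertex. Choose a positive integer $k\le dn^2$ such that
\[
 \varphi(x)=x_1+kx_2+\dots+k^{d-1}x_d
\]
is injective on $P$, and let $v\in P$ minimize $\varphi$. Send each point $x$ with $\varphi(x)>\varphi(v)$ to $(x-v)/\varphi(x-v)$. We identify the hyperplane $\varphi=1$ with $\rr^{d-1}$ through its last $d-1$ coordinates. The image $P'$ of $P\setminus\{v\}$ is a set of $n-1$ rational points in general position, of height $n^{O(1)}$.

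If $q$ blocks the simplex with vertices $v,p_1,\dots,p_{d-1}$, then $q-v$ is a positive combination of the vectors $p_i-v$. The image of $q$ thus lies in the relative interior of the simplex spanned by the images of $p_1,\dots,p_{d-1}$. It is not a point of $P'$, by general position. Hence $b_d(P)\ge b_{d-1}(P')$. After $d-3$ such steps, we obtain
\[
 b_d(P)\ge(n-d+3)^{1.0202}\ge n^{51/50}
\]
for all sufficiently large $n$.
\end{proof}

\section{Remarks}

General position cannot be relaxed to an arbitrary constant bound on the number of coplanar points. To see this, fix $k>3$ and keep each point of $\{1,\dots,M\}^k$ with probability $M^{-3}$. The grid spans at most $M^{3k}$ two-dimensional flats, each with at most $M^2$ grid points. With high probability, we keep $n=\Theta(M^{k-3})$ points, and at most $3k$ of them lie in any such flat. A suitable integer projection to $\rr^3$ with polynomially bounded entries preserves this property. The centroids of the triangles then form a set of size $O_k(n^{1+3/(k-3)})$. In our proof, exact general position is what makes the left side of \eqref{eq:relation} determine the pair $\{a,b\}$.

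The height bound $H$ matters in the divisor bound and in the estimate for $S$ in \cref{lem:gcd}. Both lose a factor $\exp(O(\log H/\log\log n))$, and the other losses are smaller. The same proof therefore works for heights up to $n^{o(\log\log n)}$. Beyond that, a typical value $[a,b]$ may have too many divisors, and we do not know how to proceed.

We did not try to optimize the exponent. We conjecture that $b_d(n)\ge n^{\lceil d/2\rceil-o(1)}$, with no restriction on the coordinates. This would make Sober\'on's construction nearly optimal in every odd dimension.

\begin{thebibliography}{99}

\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{Cas} J.~W.~S. Cassels, \emph{An introduction to the geometry of numbers}, Classics in Mathematics, Springer, 1997.

\bibitem{CMPSY} E.~Croot, J.~Mao, C.~Pohoata, A.~Sheffer, and C.~H. Yip, \emph{A combinatorial large sieve for Sidon sets, distances, and norm forms}, arXiv:2606.17487 (2026).

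\bibitem{DPT} A.~Dumitrescu, J.~Pach, and G.~T\'oth, \emph{A note on blocking visibility between points}, Geombinatorics \textbf{19} (2009), 67--73.

\bibitem{ES} G.~Elekes and E.~Szab\'o, \emph{On triple lines and cubic curves: the Orchard Problem revisited}, arXiv:1302.5777 (2013).

\bibitem{HB} D.~R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. (2) \textbf{155} (2002), 553--595.

\bibitem{HV} H.~A. Helfgott and A.~Venkatesh, \emph{How small must ill-distributed sets be?}, Analytic Number Theory: Essays in Honour of Klaus Roth, Cambridge University Press, 2009, 224--234.

\bibitem{HS} M.~Hindry and J.~H. Silverman, \emph{Diophantine geometry: an introduction}, Graduate Texts in Mathematics 201, Springer, 2000.

\bibitem{Mat} J.~Matou\v{s}ek, \emph{Blocking visibility for points in general position}, Discrete Comput. Geom. \textbf{42} (2009), 219--223.

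\bibitem{OAI} OpenAI, \emph{The weak pinned planar distance theorem}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Pach} J.~Pach, \emph{Midpoints of segments induced by a point set}, Geombinatorics \textbf{13} (2003), 98--105.

\bibitem{PW} A.~P\'or and D.~R. Wood, \emph{On visibility and blockers}, J. Comput. Geom. \textbf{1} (2010), 29--40.

\bibitem{RSZ} O.~E. Raz, M.~Sharir, and F.~de Zeeuw, \emph{The Elekes--Szab\'o theorem in four dimensions}, Israel J. Math. \textbf{227} (2018), 663--690.

\bibitem{Sob} P.~Sober\'on, \emph{Blocking codimension-one simplices on the moment curve}, arXiv:2608.09829 (2026).

\bibitem{Walsh1} M.~N. Walsh, \emph{The inverse sieve problem in high dimensions}, Duke Math. J. \textbf{161} (2012), 2001--2022.

\bibitem{Walsh2} M.~N. Walsh, \emph{The algebraicity of ill-distributed sets}, Geom. Funct. Anal. \textbf{24} (2014), 959--967.

\end{thebibliography}

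\end{document}
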